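\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\bA}{\bar{A}}
\newcommand{\bU}{\bar{U}}
\newcommand{\Fr}{\mathrm{Fr}}

\title{The Manin map modulo $p$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Consider an abelian variety over a function field with a derivation. In characteristic zero, Manin [Man] used the Picard--Fuchs equation to map its group of rational points to a vector space. In the generic case his homomorphism is a differential operator of order two. For ordinary elliptic curves in characteristic $p$, Voloch [V1] found a similar homomorphism of order one. (See [UV] for a recent use of both maps.) Extending the results of [V1], Buium and Voloch [BV1] proved the following for ordinary abelian varieties of any dimension whose Kodaira--Spencer class has maximal rank:

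\bigskip

\noindent (*) {\it Differentiating the map of order one gives the map of order two, reduced modulo $p$.}

\bigskip

\noindent (**) {\it The map of order one vanishes exactly on the multiples of $p$.}

\bigskip

This note gives a short proof of (*) and (**) from textbook facts about abelian varieties.

The proof in [BV1], the only one we know in higher dimension, has substantial inputs. For (*) it uses the canonical derivation on the universal vector extension [MM], a bound from [B2] on the degree of that derivation, and the dimension of the space of characters found in [B1]. For (**) it builds a second homomorphism over the separable closure, by flat cohomology and Cartier duality. It controls this homomorphism through Serre--Tate parameters and a theorem of Katz, as in [V2], compares it with the first one, and ends with a Galois descent.

We need none of these. The main tool is a comparison of the two top homogeneous parts of a function on the first jet space (Lemma 1). Together with the action of $-1$ on cohomology, this gives (*). It also shows that the zero scheme of the map of order one, an Artin--Schreier cover of the abelian variety, is connected. A count of degrees then identifies this cover with the Verschiebung, and (**) follows without leaving the ground field.

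From [BV1] we keep the cocycle coordinates, the local formulae (4) for the two maps, and the last step in the proof of (*). Lemma 1 extends their first lemma from characters to arbitrary functions. In characteristic zero it amounts to the known fact, proved by Coleman and Laumon, that functions on the universal vector extension are constant; see [Br], and [Mac], which also treats characteristic $p$. The splitting of vector extensions after a $p$-isogeny is classical (cf.\ [MM], [Br]). The resulting abelian subvariety of the jet space is used in [BV2], and its arithmetic analogue is described by means of the Verschiebung in [DP]. None of these results is assumed below.

\bigskip

We recall the language of [B1]. Let $X$ be a smooth scheme over a ring $S$ with a derivation $\delta$. Its {\it jet schemes} form a tower of affine morphisms
\[\cdots\to X^2\to X^1\to X^0=X\]
with derivations $\delta:\cO_{X^n}\to\cO_{X^{n+1}}$, each extending the one before, starting from that of $S$. (We omit direct images from the notation.) They are defined by a universal property: for an $X^n$-scheme $Z$, the $X^n$-morphisms $u:Z\to X^{n+1}$ correspond, by $u\mapsto u^*\circ\delta$, to the derivations $\cO_{X^n}\to\cO_Z$ extending the preceding $\delta$. Thus the tower and its derivations are functorial in $X$, and commute with products and with base changes that respect $\delta$. A point $P\in X(S)$ has canonical lifts $P^n\in X^n(S)$, determined by $(\delta f)(P^{n+1})=\delta(f(P^n))$.

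If $X$ is a group scheme then so is $X^n$. We write $\X^n(X)$ for the $S$-module of homomorphisms $X^n\to\Ga$, called {\it characters}. The derivation $\delta$ sends $\X^n(X)$ to $\X^{n+1}(X)$. A character $\psi$ gives a homomorphism $\hat\psi:X(S)\to S$, $\hat\psi(P)=\psi(P^n)$, and the components of the Manin maps arise in this way.

\bigskip

Our setting is that of [BV1]. Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic zero. Its residue field $k$ is a function field in one variable over a perfect field of characteristic $p>0$, and a bar denotes reduction to $k$. Let $\delta$ be a derivation of $R$ which preserves the maximal ideal and induces a nonzero derivation of $k$. Since $[k:k^p]=p$, the kernel of $\delta$ on $k$ is $k^p$.

Let $A/R$ be an abelian scheme of relative dimension $g$, with fibres $A_K$ and $\bA$. We assume:

\bigskip

(i) $\bA$ is ordinary: the image of Frobenius on $H^1(\bA,\cO)$ spans that space.

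\bigskip

(ii) Cup product with the Kodaira--Spencer class $\rho(\delta)\in H^1(\bA,T)$ is an isomorphism $H^0(\bA,\Omega^1)\to H^1(\bA,\cO)$.

\bigskip

The scheme $\bA^1$ is a bundle of affine spaces over $\bA$. Let $F^m\X^1(\bA)$ be the space of characters of degree at most $m$ along its fibres. The following statement contains the main theorem of [BV1] and the refinement given there in terms of this filtration.

\begin{theorem}
One can choose an $R$-basis $\psi_1,\dots,\psi_g$ of $\X^2(A)$, which is also a $K$-basis of $\X^2(A_K)$, and a $k$-basis $\phi_1,\dots,\phi_g$ of $F^p\X^1(\bA)$, so that:

\medskip

\noindent 1) $\bar\psi_n=\delta\phi_n$ for every $n$.

\medskip

\noindent 2) The common kernel of $\hat\phi_1,\dots,\hat\phi_g$ on $\bA(k)$ is $p\bA(k)$.

\medskip

\noindent Moreover $F^{p-1}\X^1(\bA)=0$.
\end{theorem}

The facts about abelian varieties that we use are the following ([Mu], \S\S 5, 11, 13, 15). Global functions on an abelian variety are constant. The sheaf $\Omega^1=\Omega^1_{A/R}$ has a basis of invariant forms. The module $H^1(A,\cO)$ is free of rank $g$ and commutes with base change. The automorphism $-1$ of $A$ acts as $-1$ on both $H^0(A,\Omega^1)$ and $H^1(A,\cO)$. Multiplication by $p$ on $\bA$ is the composite of the relative Frobenius $\Fr:\bA\to\bA^{(p)}$ and the Verschiebung $V:\bA^{(p)}\to\bA$. The isogeny $V$ has degree $p^g$, and under (i) it is \'etale.

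\bigskip

We begin the proof by choosing coordinates. Let $\omega_1,\dots,\omega_g$ be a basis of invariant forms and $v_1,\dots,v_g$ the dual vector fields. Cover $A$ by finitely many affine open sets $U_i$. By smoothness, $\delta$ extends to a derivation $\theta_i$ of $\cO(U_i)$. The derivations from $\cO(U_i)$ to an $\cO(U_i)$-algebra which extend $\delta$ are then the maps $\theta_i+\sum z_nv_n$, with unique and arbitrary $z_n$ in that algebra. So the universal property, applied twice, gives polynomial rings
\begin{equation}
\cO(U_i^1)=\cO(U_i)[x_i],\qquad \cO(U_i^2)=\cO(U_i^1)[\delta x_i],
\end{equation}
where $x_i$ is a column of $g$ variables $x_{in}$ such that
\begin{equation}
\delta f=\theta_if+\sum_n (v_nf)\,x_{in},\qquad f\in\cO(U_i).
\end{equation}
On $U_i\cap U_j$ write $\theta_j-\theta_i=\sum_n a_{ijn}v_n$. By (2), the column $a_{ij}=(a_{ijn})_n$ satisfies
\begin{equation}
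x_i-x_j=a_{ij}.
\end{equation}
Let $e_n\in H^1(A,\cO)$ be the class of the cocycle $(a_{ijn})$. Its reduction is $\rho(\delta)\cup\bar\omega_n$. By (ii) and Nakayama's lemma, $e_1,\dots,e_g$ is a basis of $H^1(A,\cO)$, and hence of $H^1(\cO)$ on either fibre. We keep the names $x_i$ and $a_{ij}$ for the restrictions to the fibres.

Call a polynomial {\it truncated} if it has degree less than $p$ in each variable.

\begin{lemma}
Let $X$ be the fibre of $A$ over $L=K$ or $L=k$. Write a nonzero function $f\in\cO(X^1)$ over each $U_i$ as a polynomial $f_i(x_i)$, and let $N$ be the largest degree of the $f_i$. Then the parts of degree $N$ of the $f_i$ are all equal to one form $H\in L[T_1,\dots,T_g]$, and $\partial H/\partial T_n=0$ for all $n$.

In particular $\cO(A_K^1)=K$, and a function on $\bA^1$ is constant if all the $f_i$ are truncated.
\end{lemma}

\begin{proof}
By (3) we have $f_j(T)=f_i(T+a_{ij})$. So the parts of degree $N$ agree on overlaps and define a form $H$ with coefficients in $\cO(X)=L$. The parts $G_i$ of degree $N-1$ satisfy
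\[G_j-G_i=\sum_n a_{ijn}\,\frac{\partial H}{\partial T_n}.\]
Hence $\sum_n e_n\otimes\partial H/\partial T_n=0$ in $H^1(X,\cO)\otimes_LL[T]$. The $e_n$ are independent, so all the partial derivatives vanish. If $L=K$, or if $H$ is truncated, this forces $N=0$.
\end{proof}

Let $\cE\subset\cO_{A^1}$ be the sheaf on $A$ of functions of degree at most one in the $x_i$. By (3) there is a well defined $\cO_A$-linear surjection
\[s:\cE\to\Omega^1,\qquad s\Big(h+\sum_nh_nx_{in}\Big)=\sum_nh_n\omega_n,\]
with kernel $\cO_A$. By (2), $\cE$ is generated by $1$ and the $\delta f$ with $f\in\cO_A$, and $s(\delta f)=df$. This description applies to any abelian scheme, and shows that $\cE$ and $s$ are compatible with pull-back. In what follows, $p$-th powers of columns are taken entry by entry.

\begin{lemma}
There are columns of characters $\phi\in\X^1(\bA)^g$ and $\chi\in\X^2(A)^g$ with local expressions
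\begin{equation}
\phi=x_i^p-\lambda x_i-c_i,\qquad \chi=\delta x_i-b_i,
\end{equation}
where $\lambda\in GL_g(k)$, $c_i\in\cO(\bU_i)^g$ and $b_i\in\cE(U_i)^g$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the matrix of Frobenius in the basis $\bar e_1,\dots,\bar e_g$, that is, the Hasse--Witt matrix. It is invertible by (i). On $\bA$ we have $a_{ij}^p-\lambda a_{ij}=c_i-c_j$ for suitable $c_i$, so by (3) the expressions for $\phi$ agree on overlaps.

For $\chi$ we must solve $\delta a_{ij}=b_i-b_j$. Consider the map
\[d:H^1(A,\cO)\to H^1(A,\Omega^1)=H^1(A,\cO)\otimes_RH^0(A,\Omega^1).\]
It commutes with the automorphism $-1$ of $A$, which acts as $-1$ on the source and as $+1$ on the target. The target is free over $R$ and $2\ne0$ in $R$, so the map is zero (also when $p=2$). Thus $da_{ij}=s(b_i')-s(b_j')$ for some $b_i'\in\cE(U_i)^g$. The cocycle $\delta a_{ij}-b_i'+b_j'$ is killed by $s$, so it has values in $\cO_A^g$. Since the $e_n$ generate $H^1(A,\cO)$, it equals $\mu a_{ij}+h_i-h_j$ for a matrix $\mu$ over $R$ and some $h_i\in\cO(U_i)^g$. By (3), $b_i=b_i'+\mu x_i+h_i$ is a solution.

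Subtracting constants, we make $\phi$ and $\chi$ vanish at the origin. It remains to see that they are additive. Let $m,p_1,p_2:A\times A\to A$ be the sum and the projections, and put $\Delta=m^*-p_1^*-p_2^*$. Over $W=m^{-1}(U_i)\cap(U_j\times U_l)$ consider
\[w=m^*x_i-p_1^*x_j-p_2^*x_l.\]
We have $s(w_n)=\Delta\omega_n=0$ by invariance, so $w\in\cO(W)^g$. Now (4) shows that $\Delta\phi$ has entries in $\cO(\bar W)$ and that $\Delta\chi$ has entries in $\cO(W^1)$. The sets $W$ cover $A\times A$, so these entries lie respectively in $\cO(\bA\times\bA)=k$ and in
\[\cO(A^1\times A^1)\subset\cO(A_K^1)\otimes_K\cO(A_K^1)=K.\]
They vanish at the origin, hence $\Delta\phi=0$ and $\Delta\chi=0$.
\end{proof}

These characters give the required bases. By (1) and (4) we have $\cO(U_i^2)=\cO(U_i^1)[\chi]$, so the projection and $\chi$ define an isomorphism of groups $A^2\simeq A^1\times\Ga^g$. Over $R$ as well as over $K$, the first factor has no nonzero character by Lemma 1, and the characters of the second are linear because the characteristic is zero. So the entries of $\chi$ are a basis of both $\X^2(A)$ and $\X^2(A_K)$. The same then holds for
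\[\psi=-\Lambda\chi,\]
where $\Lambda\in GL_g(R)$ is any lift of $\lambda$.

On $\bA^1$, Lemma 1 shows that a character of degree less than $p$ is zero. It also shows that a character of degree $p$ has leading form $\sum\gamma_nT_n^p$ with $\gamma_n\in k$, and so equals $\sum\gamma_n\phi_n$. The $\phi_n$ have the independent leading forms $T_n^p$, so they are a basis of $F^p\X^1(\bA)$.

To prove assertion 1), differentiate the first formula in (4). As $\delta(x_i^p)=0$ in characteristic $p$, we get
\[\delta\phi-\bar\psi=\delta\phi+\lambda\bar\chi=-(\delta\lambda)x_i-\delta c_i-\lambda\bar b_i.\]
By (2), the right side consists of functions on $\bU_i^1$ of degree at most one. So $\delta\phi-\bar\psi$ is constant by Lemma 1. Its entries are characters, hence it is zero.

\bigskip

We turn to assertion 2). Let $B\subset\bA^1$ be the closed subscheme defined by $\phi=0$. Then $\hat\phi(P)=0$ means $P^1\in B(k)$.

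\begin{lemma}
$B$ is a connected finite \'etale cover of $\bA$ of degree $p^g$.
\end{lemma}

\begin{proof}
Let $U\subset\bU_i$ be affine and open. Consider the products $x_i^\alpha\phi^\beta$, for multi-indices with $0\le\alpha_n<p$ and $\beta_n\ge0$. Their leading forms $x_i^{\alpha+p\beta}$ run once through all monomials, so these products are a basis of $\cO(U)[x_i]$ over $\cO(U)$. Therefore each function on $B$ over $U$ is the restriction of a unique truncated polynomial in $x_i$. In particular $B\to\bA$ is finite and flat of degree $p^g$. It is \'etale because the Jacobian matrix $\partial\phi/\partial x_i=-\lambda$ is invertible.

Now take a global function on $B$ and represent it by a truncated polynomial over each $\bU_i$. The translations (3) preserve truncated polynomials, so by uniqueness these representatives agree on overlaps. They define a function on $\bA^1$, which is constant by Lemma 1. So $\cO(B)=k$, and $B$ is connected.
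\end{proof}

We compare $B$ with $Y=\bA^{(p)}$. The structure sheaf of $Y$ is $\cO_{\bA}\otimes_kk$, the tensor product being taken along the $p$-th power map of $k$. Since $\delta$ is $k^p$-linear, $D=1\otimes\delta$ is a derivation of $\cO_Y$ extending $\delta$. By the universal property, the derivation $D\circ V^*$ defines a morphism
\[\sigma:Y\to\bA^1\quad\mbox{lifting $V$, with}\quad\sigma^*(\delta f)=D(V^*f).\]
We claim that for $Q\in Y(k)$,
\begin{equation}
\sigma(Q)=V(Q)^1\quad\Longleftrightarrow\quad Q\in\Fr(\bA(k)).
\end{equation}
Indeed, put $\tau(h)=\delta(h(Q))-(Dh)(Q)$ for $h\in\cO_{Y,Q}$. This is a difference of two derivations extending $\delta$, so it is a tangent vector to $Y$ at $Q$. For $f$ regular at $V(Q)$ we have
\[\tau(V^*f)=(\delta f)(V(Q)^1)-(\delta f)(\sigma(Q)).\]
The two points on the right lie in the same fibre of $\bA^1\to\bA$, and the $\delta f$ generate the functions on that fibre. So the left side of (5) says that $dV(\tau)=0$. As $V$ is \'etale, this means $\tau=0$.

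Choose an affine open set $U\subset\bA$ with $Q\in U^{(p)}$, and generators $y_1,\dots,y_r$ of the $k$-algebra $\cO(U)$. The $y_l\otimes1$ are affine coordinates on $U^{(p)}$ and are killed by $D$. So $\tau=0$ if and only if the coordinates of $Q$ are killed by $\delta$, that is, lie in $k^p$. The equations of $U^{(p)}$ are those of $U$ with their coefficients raised to the $p$-th power, and $\Fr$ raises coordinates to the $p$-th power. Hence the last condition means $Q\in\Fr(U(k))$, and (5) follows.

Taking $Q=0$ in (5) gives $\sigma(0)=0$. The entries of $\phi\circ\sigma$ are global functions on the abelian variety $Y$, so they are constant, hence zero. Thus $\sigma$ maps $Y$ to $B$. A morphism between finite \'etale covers of $\bA$ is finite and \'etale. Both covers have degree $p^g$ and $B$ is connected, so $\sigma:Y\to B$ has degree one and is an isomorphism.

Finally let $P\in\bA(k)$. We have shown that $\hat\phi(P)=0$ if and only if $P^1=\sigma(Q)$ for some $Q\in Y(k)$. Any such $Q$ has $V(Q)=P$. By (5), the condition is therefore equivalent to
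\[P\in V(\Fr(\bA(k)))=p\bA(k).\]
This proves assertion 2) and the Theorem. \qed

\bigskip

{\it Remark.} The proof in [BV1] uses the result of [V2] that $\bA$ has no point of order $p$ over the separable closure of $k$. Here this comes out as a consequence. Let $k'/k$ be finite and separable. Then $\delta$ extends to $k'$ with kernel $(k')^p$, so (5) holds over $k'$. If $P\in\bA(k')$ and $pP=0$, it gives $\sigma(\Fr(P))=0=\sigma(0)$. Both $\sigma$ and $\Fr$ are injective on $k'$-points, so $P=0$.

\bigskip
\bigskip

\centerline{\bf References}

\bigskip

[Br] M. Brion, Anti-affine algebraic groups, arXiv:0710.5211.

[B1] A. Buium, Geometry of differential polynomial functions I, Amer. J. Math. 115 (1993), 1385--1444.

[B2] A. Buium, Differential Algebraic Groups of Finite Dimension, Lecture Notes in Math. 1506, Springer, 1992.

[BV1] A. Buium, J. F. Voloch, Reduction of the Manin map modulo $p$, arXiv:alg-geom/9407006.

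[BV2] A. Buium, J. F. Voloch, Lang's conjecture in characteristic $p$: an explicit bound, Compositio Math. 103 (1996), 1--6.

[DP] N. Dogra, S. Pandit, A Buium--Coleman bound for the Zilber--Pink conjecture for curves inside abelian varieties, arXiv:2608.24474.

[Mac] M. Maculan, Rigid analytic Stein algebraic groups are affine, arXiv:2007.04659.

[Man] Yu. I. Manin, Rational points on algebraic curves over function fields, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395--1440.

[MM] B. Mazur, W. Messing, Universal Extensions and One Dimensional Crystalline Cohomology, Lecture Notes in Math. 370, Springer, 1974.

[Mu] D. Mumford, Abelian Varieties, Oxford University Press, 1970.

[UV] D. Ulmer, J. F. Voloch, New unlikely intersections on elliptic surfaces, arXiv:2508.06680.

[V1] J. F. Voloch, Explicit $p$-descent for elliptic curves in characteristic $p$, Compositio Math. 74 (1990), 247--258.

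[V2] J. F. Voloch, Diophantine approximation on abelian varieties in characteristic $p$, Amer. J. Math. 117 (1995), 1089--1095.

\end{document}
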